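\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\rN}{\mathrm N}
\newcommand{\rP}{\mathrm P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\hm}{H_{\max}}
\newcommand{\tm}{T_{\max}}
\newcommand{\Pe}{\psi_{\mathrm{Eve}}}
\newcommand{\pe}{\pi_{\mathrm{Eve}}}
\newcommand{\aimm}{\alpha_{\mathrm{Imm}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bW}{\mathbf W}
\newcommand{\bff}{\mathbf f}

\begin{document}

\title[A short proof of Williams' decomposition]{A short proof of Williams' decomposition of the L\'evy continuum random tree}
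\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abraham and Delmas that decomposes a L\'evy continuum random tree along its highest branch. We cut the branch leading to a uniformly chosen individual and divide by the mass of the upper part. This gives an exact formula from which both the decomposition and the law of the height can be read, without local times and without a limit of conditioned laws. Marking the tree then gives their decomposition of a population with neutral mutations, and their formula for the probability of simultaneous extinction.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a continuous state branching process (CB) modelling a population subject to neutral mutations. Let $Y^0$ be the size of the Eve-population, made of the individuals that carry no mutation. Whether $Y^0$ and $Y$ die out together depends on a single lineage, that of the last survivor. Abraham and Delmas \cite{AD} described the whole genealogy as seen from this lineage. The purpose of this note is to give a simpler proof of their results, in the same generality.

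The branching mechanism of $Y$ is
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(\ee^{-\lambda\ell}-1+\lambda\ell)\,\pi(d\ell),
\]
with $\alpha,\beta\ge0$ and $\int(\ell\wedge\ell^2)\,\pi(d\ell)<\infty$. We assume $\int^\infty dv/\psi(v)<\infty$, which forces infinite variation, and we define $c$ by
\begin{equation}\label{eq:c}
\int_{c(t)}^\infty\frac{dv}{\psi(v)}=t,\qquad t>0.
\end{equation}
The genealogy of $Y$ is the L\'evy continuum random tree (CRT) of Le Gall and Le Jan \cite{LGLJ,DLG}. The main theorem of \cite{AD} says that, given its height $m$, this tree is a branch of length $m$ carrying a Poisson family of subtrees which stay below level $m$. The precise statement, for the exploration process, is Theorem~\ref{th:W} below. The quadratic case goes back to Williams \cite{W}. See \cite{GK} for Galton--Watson trees, \cite{DH,RSZ} for superprocesses, and \cite{DW,AD26} for applications.

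The proof in \cite{AD} conditions the height to lie in $[m,m+\varepsilon)$ and decomposes the tree above a level $a<m$. It uses the local time at that level, the branching property, two predictable projections, and an error estimate based on the Ray--Knight theorem. We keep from it the idea of looking at the highest branch below a level $a$, but we need none of these tools.

Our argument is the following. The branch leading to a uniformly chosen individual is a homogeneous Poisson object (Bismut's decomposition), so cutting it at a uniform level gives two independent pieces. Dividing by the mass of the upper piece erases the choice of the individual. The cut lies on the highest branch when the lower piece does not overtake the upper one. Given the height of the upper piece, this only forbids certain atoms of a Poisson measure, and the theorem follows. The normalizing factor need not be computed: it is identified by the formula itself, which in this way also yields \eqref{eq:c}.

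Bismut's decomposition \cite{B} is known for L\'evy trees, see \cite[Theorem 4.5]{DLG2} and \cite[Theorem 2.1]{AD13}. The independence of the two pieces appears in \cite[Lemma 6.1]{ADN} and \cite[Theorem 3.4]{Na}, where it serves to study additive functionals. We prove the versions we need in a few lines. What seems to be new is their use to obtain Williams' decomposition.

We now state the consequences for mutations. Write $\pi=\pe+\nu$ with $\int\ell\,\nu(d\ell)<\infty$, let $\aimm\ge0$, and put
\[
\phi(\lambda)=\aimm\lambda+\int_{(0,\infty)}(1-\ee^{-\lambda\ell})\,\nu(d\ell),\qquad \Pe=\psi+\phi.
\]
In the model of \cite{AD09}, $Y^0$ is a CB with mechanism $\Pe$, and mutants immigrate with mechanism $\phi$ at a rate proportional to the size of the population. Let $\rP_x$ be the law of $(Y^0,Y)$ started from $(x,x)$, let $\rN$ be its canonical measure, and let $\tau_{Y^0},\tau_Y$ be the extinction times.

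Fix $m>0$. Let $\sum_i\delta_{(\ell_i,t_i,z_i)}$ be a Poisson measure with intensity
\begin{equation}\label{eq:nodes}
\ind_{[0,m)}(t)\,\ee^{-\ell c(m-t)}\,\ell\,\big[\pe(d\ell)\delta_0(dz)+\nu(d\ell)\delta_1(dz)\big]\,dt,
\end{equation}
and set $\kappa(dt)=\sum_i\ell_i\delta_{t_i}(dt)+2\beta\ind_{[0,m)}(t)\,dt$. Let $T_0$ be the minimum of the $t_i$ with $z_i=1$ and of an independent exponential time of rate $\aimm$. If this minimum is not in $[0,m)$, put $T_0=\infty$. Given all this, let $\sum_j\delta_{(t_j,Y^{0,j},Y^j)}$ be a Poisson measure with intensity $\kappa(dt)\,\rN[\,\cdot\,;\tau_Y\le m-t]$. With paths extended by $0$ to negative times, let $\Q_m$ be the law of
\[
({Y'}^0_t,Y'_t)=\sum_j\big(\ind_{\{t_j<T_0\}}Y^{0,j}_{t-t_j},\;Y^j_{t-t_j}\big),\qquad t>0.
\]

\begin{theo}[\cite{AD}, Theorem 1.2]\label{th:two}
Under $\rN$, the time $\tau_Y$ has density $|c'(m)|$, and $\Q_m$ is a version of the conditional law of $(Y^0,Y)$ given $\tau_Y=m$.
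\end{theo}

The second marginal gives Proposition 1.1 of \cite{AD}.

\begin{cor}[\cite{AD}, Corollary 1.3]\label{cor}
For $x>0$ and almost every $m>0$,
\[
\rP_x(\tau_{Y^0}=m\,|\,\tau_Y=m)=\exp\Big(-\int_0^m\phi'(c(t))\,dt\Big).
\]
\end{cor}

In \cite{AD}, Theorem \ref{th:two} has a separate proof, by differentiating Laplace transforms with respect to $m$. Here it is deduced from the decomposition of the tree.

Section \ref{sec:not} collects the background we use. Williams' decomposition is stated and proved in Section \ref{sec:W}, and Section \ref{sec:two} treats mutations.

\section{Notations}\label{sec:not}

The material of this section comes from Duquesne and Le Gall \cite{DLG}.

\subsection{The height process and the exploration process}

Let $X$ be a L\'evy process with $\E[\ee^{-\lambda X_t}]=\ee^{t\psi(\lambda)}$. Put $I_t^s=\inf_{[s,t]}X$ and $I_t=I^0_t$. Let $\N$ be the excursion measure of $X-I$ associated with the local time $-I$, and let $\sigma$ be the duration of the excursion. The height process $H$ is continuous \cite[Theorem 1.4.3]{DLG}. Under $\N$ it codes the CRT: the individual $t\in[0,\sigma]$ lives at level $H_t$, and the lineages of $s$ and $t$ separate at level $\min_{[s,t]}H$. We write $\hm$ for the maximum of $H$, and $\tm$ for the first time it is reached.

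The exploration process $\rho$ and its dual $\eta$ are the c\`adl\`ag measure-valued processes
\begin{align*}
\rho_t(dr)&=\beta\ind_{[0,H_t]}(r)\,dr+\sum_{s\le t,\ X_{s-}<I^s_t}(I_t^s-X_{s-})\,\delta_{H_s}(dr),\\
\eta_t(dr)&=\beta\ind_{[0,H_t]}(r)\,dr+\sum_{s\le t,\ X_{s-}<I^s_t}(X_s-I_t^s)\,\delta_{H_s}(dr).
\end{align*}
For $0<t<\sigma$ both have support $[0,H_t]$. Their values at times $s$ and $t$ agree strictly below level $\min_{[s,t]}H$. A jump time $s$ of $X$ is called a node of size $X_s-X_{s-}$. Thus the atoms of $\rho_t+\eta_t$ give the levels and the sizes of the nodes on the lineage of $t$.

\subsection{Grafted subtrees}\label{sec:graft}

Let $\mu$ be a finite measure with support $[0,H(\mu)]$. Denote by $k_u\mu$ the measure left after removing a mass $u$ from the top of $\mu$. Denote by $[\mu,\mu']$ the sum of $\mu$ and of $\mu'$ shifted up by $H(\mu)$. The exploration process started from $\mu$ is $([k_{-I_s}\mu,\rho_s])_{s\ge0}$, and $\P^*_\mu$ is its law when it is stopped on reaching $0$.

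Consider such a path, still denoted by $\rho$. Let $(s_i,s_i')$ be the excursion intervals of its total mass above the running infimum. Define $r_i$, $y_i$ and the excursion $e_i$ by
\[
r_i=H(\rho_{s_i}),\qquad y_i=\rho_{s_i}(\{r_i\}),\qquad \rho_{s_i+s}=[\rho_{s_i},e_i(s)]\quad(0\le s\le s_i'-s_i).
\]
We call $e_i$ a subtree grafted at level $r_i$. The number $y_i$ only serves to order the subtrees grafted on the same atom. The intervals cover almost all the lifetime of the path. Hence the path is recovered from $\mu$ and the triples $(r_i,y_i,e_i)$, by running through them in decreasing order of $\mu([0,r_i))+y_i$.

By It\^o's theorem for $X-I$ (see \cite[Lemma 4.2.4]{DLG}), under $\P^*_\mu$ the triples form a Poisson measure with intensity $\bar\mu(dr,dy)\,\N(de)$, where
\[
\bar\mu=\mu^{\rm diffuse}\otimes\delta_0+\sum_{u}\delta_u\otimes\ind_{[0,\mu(\{u\})]}(y)\,dy .
\]
The first marginal of $\bar\mu$ is $\mu$.

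We write $\hat\P^*_\mu$ for the law of the path built in the same way from the intensity
\[
\bar\mu(dr,dy)\,\N[de;\ \hm\le H(\mu)-r].
\]
In \cite{AD} this law is introduced as the limit of $\P^*_\mu(\,\cdot\,|\,\hm\le H(\mu)+\varepsilon)$. The two definitions agree: this conditioning deletes the subtrees that go above level $H(\mu)+\varepsilon$, and the remaining family decreases to ours as $\varepsilon\downarrow0$.

\subsection{Duality and the representation formula}

We use three properties of $\N$, namely Proposition 1.2.3, Corollary 3.1.6 and Proposition 3.1.3 of \cite{DLG}. All three are also used in \cite{AD}.

\begin{itemize}
\item[(M)] Given the past at a fixed time or stopping time $t\in(0,\sigma)$, the process $\rho_{t+\cdot}$ has law $\P^*_{\rho_t}$.
\item[(R)] The processes $(\rho_s,\eta_s)_{s\geq 0}$ and $(\eta_{(\sigma-s)-},\rho_{(\sigma-s)-})_{s\geq 0}$ have the same distribution.
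\item[(P)] For measurable $F\ge0$,
\[
\N\Big[\int_0^\sigma F(\rho_t,\eta_t)\,dt\Big]=\int_0^\infty \ee^{-\alpha a}\,\E[F(\mu_a,\mu'_a)]\,da,
\]
where
\begin{equation}\label{eq:mu}
\mu_a=\beta\ind_{[0,a]}dr+\sum_iv_i\ell_i\delta_{r_i},\qquad
\mu'_a=\beta\ind_{[0,a]}dr+\sum_i(1-v_i)\ell_i\delta_{r_i},
\end{equation}
and the $(r_i,\ell_i,v_i)$ form a Poisson measure on $[0,a]\times(0,\infty)\times[0,1]$ with intensity $dr\,\ell\pi(d\ell)\,dv$.
\end{itemize}

The pathwise description of Section \ref{sec:graft} applies $\N$-a.e.\ to $\rho_{t+\cdot}$ for all $t$ at once: use (M) at rational times, and let these decrease to $t$. By (R), it also applies to $\eta_{(t-\cdot)-}$. We call the subtrees of these two paths the right and the left subtrees of $t$.

\section{Williams' decomposition}\label{sec:W}

\begin{theo}[\cite{AD}, Theorem 3.3]\label{th:W}
Under $\N$ the following hold.
\begin{itemize}
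\item[(i)] $\N[\hm>m]=c(m)$ for all $m>0$.
\item[(ii)] Given $\hm=m$, the pair $(\rho_{\tm},\eta_{\tm})$ has the form \eqref{eq:mu} with $a=m$, where the $(r_i,\ell_i,v_i)$ now form a Poisson measure with intensity
\[
\ind_{[0,m)}(r)\,\ee^{-\ell c(m-r)}\,dr\,\ell\pi(d\ell)\,\ind_{[0,1]}(v)\,dv .
\]
\item[(iii)] Given $\hm$ and $(\rho_{\tm},\eta_{\tm})$, the processes $\rho_{\tm+\cdot}$ and $\eta_{(\tm-\cdot)-}$ are independent, with laws $\hat\P^*_{\rho_{\tm}}$ and $\hat\P^*_{\eta_{\tm}}$.
\end{itemize}
\end{theo}

\begin{rem}
After time $t$, the dual $\eta$ is a function of $(\rho_t,\eta_t)$ and $\rho_{t+\cdot}$: the mass removed from an atom of $\rho$ is added to the same atom of $\eta$. By (R), the same function recovers $\rho$ before $\tm$ from $\eta_{(\tm-\cdot)-}$. So $\rho$ read backwards from $\tm$ is the dual of a process of law $\hat\P^*_{\eta_{\tm}}$, which is how (iii) is phrased in \cite{AD}.
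\end{rem}

Since (i) will be proved along the way, we put
\[
\bar c(h)=\N[\hm>h],\qquad \Gamma(dm)=\N[\hm\in dm].
\]
The function $\bar c$ is finite on $(0,\infty)$ because $H$ is continuous. Moreover $\bar c(0+)=\infty$ and $\bar c(\infty)=0$.

\subsection{Branches}

Let $t\in(0,\sigma)$ be a continuity point of $(\rho,\eta)$. We gather all that is attached to the lineage of $t$ at level $r$ into a \emph{bush} $b=(x,x',\bff,\bff')$. Here $x=\rho_t(\{r\})$ and $x'=\eta_t(\{r\})$, while $\bff$ (resp.\ $\bff'$) is the point measure of the pairs $(y_i,e_i)$ of the right (resp.\ left) subtrees grafted at level $r$. Let $|b|$ be the supremum of the heights of these subtrees.

A \emph{branch} $B$ is a length $a$ together with a point measure of pairs $(r,b)$, $r\in[0,a]$. We write $\sigma(B)$ for the total duration of its subtrees, and $\hgt(B)=a\vee\sup(r+|b|)$ for its height. Cutting $B$ at a level $u<a$ gives a lower branch $B^{\le u}$ of length $u$. It also gives an upper branch $B^{>u}$ of length $a-u$, whose levels are shifted down by $u$.

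The non-empty bushes of $t$ form a branch $B_t$ of length $H_t$. It determines the paths $\rho_{t+\cdot}$ and $\eta_{(t-\cdot)-}$, and satisfies $\sigma(B_t)=\sigma$ and $\hgt(B_t)=\hm$.

Let $\bff_x,\bff'_{x'}$ denote independent Poisson measures with intensities $dy\,\N(de)$, restricted to $y\le x$ and to $y\le x'$ respectively. Define a measure on bushes by
\begin{align*}
\Pi[F]={}&\int\ell\pi(d\ell)\int_0^1dv\;\E\big[F\big(v\ell,(1-v)\ell,\bff_{v\ell},\bff'_{(1-v)\ell}\big)\big]\\
&+\beta\int\N(de)\,\big[F(0,0,\delta_{(0,e)},0)+F(0,0,0,\delta_{(0,e)})\big].
\end{align*}
Then
\begin{equation}\label{eq:tail}
\Pi(|b|>h)=\int(1-\ee^{-\ell\bar c(h)})\,\ell\pi(d\ell)+2\beta\bar c(h)=\psi'(\bar c(h))-\alpha.
\end{equation}
Let $\bB_a$ be the branch of length $a$ whose bushes form a Poisson measure with intensity $dr\,\Pi(db)$, and put
\[
\Lambda[F]=\int_0^\infty\ee^{-\alpha a}\,\E[F(\bB_a)]\,da.
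\]
Let $\bW_m$ be the branch $\bB_m$ deprived of the bushes with $r+|b|>m$. We are going to show that $B_{\tm}$, given $\hm=m$, is distributed as $\bW_m$.

\subsection{Cutting a uniform branch}

\begin{lem}[Bismut's decomposition]\label{lem:B}
For measurable $F\ge0$,
\[
\N\Big[\int_0^\sigma F(B_t)\,dt\Big]=\Lambda[F].
\]
\end{lem}

\begin{proof}
Consider $\N\big[\int_0^\sigma G_0(\rho_t,\eta_t)\,G_1(\rho_{t+\cdot})\,G_2(\eta_{(t-\cdot)-})\,dt\big]$. By (M) we may replace $G_1$ by $\E^*_{\rho_t}[G_1]$. Reversing time with (R) and using (M) again, we may then replace $G_2$ by $\E^*_{\eta_t}[G_2]$. So, by (P), the pair $(\rho_t,\eta_t)$ is $(\mu_a,\mu_a')$ with $a$ sampled from $\ee^{-\alpha a}da$. Given this pair, the right and left subtrees are independent Poisson measures with intensities $\bar\mu_a\otimes\N$ and $\bar\mu'_a\otimes\N$. The subtrees grafted on the atoms give the first term of $\Pi$, and those grafted on the diffuse parts give the second.
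\end{proof}

Let $\mathcal J_a$ be the set of connected components of $\{t:H_t>a\}$. For $J\in\mathcal J_a$, let $|J|$ be its length and let $h_J=\max_JH-a$. If $t\in J$, the subtrees of $t$ grafted strictly above level $a$ are explored during $J$ and fill it up to a null set. The other subtrees are explored outside $J$. Therefore $B_J:=B_t^{\le a}$ does not depend on $t\in J$, and
\begin{equation}\label{eq:path}
\sigma(B_t^{>a})=|J|,\qquad \hgt(B_t^{>a})=h_J,\qquad \hgt(B_J)=\max_{s\notin J}H_s .
\end{equation}

\begin{lem}\label{lem:cut}
For measurable $F\ge0$,
\[
\N\Big[\int_0^\infty da\sum_{J\in\mathcal J_a}F(B_J,h_J)\Big]=\iint F(B,h)\,\Lambda(dB)\,\Gamma(dh).
\]
\end{lem}

\begin{proof}
Write $1=\int_Jdt/|J|$. By \eqref{eq:path}, the left-hand side equals
\[
\N\Big[\int_0^\sigma dt\int_0^{H_t}da\;\frac{F\big(B_t^{\le a},\hgt(B_t^{>a})\big)}{\sigma(B_t^{>a})}\Big].
\]
Apply Lemma \ref{lem:B}. Cutting $\bB_{a+a'}$ at level $a$ gives independent copies of $\bB_a$ and $\bB_{a'}$, and $\ee^{-\alpha(a+a')}=\ee^{-\alpha a}\ee^{-\alpha a'}$. So we obtain
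\[
\int\Lambda(dB)\int\Lambda(dB')\,\frac{F(B,\hgt(B'))}{\sigma(B')}.
\]
By Lemma \ref{lem:B} again, the inner integral is $\N[\sigma\cdot F(B,\hm)/\sigma]=\int F(B,h)\,\Gamma(dh)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:W}}

\subsubsection*{The top is not a node}
At a jump time $s$ of $\rho$, the measure $\rho_s$ has an atom at $H_s$. By (M), subtrees are grafted on this atom, so $H_s<\hm$. By (R), the same inequality holds at the jump times of $\eta$. Hence $B_*:=B_{\tm}$ is well defined, and it has no bush at its top level $\hm$.

\subsubsection*{Selecting the highest branch}
For $a<\hm$, exactly one interval $J_*\in\mathcal J_a$ contains $\tm$. It satisfies $B_{J_*}=B_*^{\le a}$ and $a+h_{J_*}=\hm$. By \eqref{eq:path}, for $J\in\mathcal J_a$,
\[
\hgt(B_J)<a+h_J\quad\Longrightarrow\quad J=J_*\quad\Longrightarrow\quad\hgt(B_J)\le a+h_J .
\]
For $a<m$ we have $\P(\hgt(\bB_a)=m)=0$, since only finitely many bushes of $\bB_a$ have $|b|>(m-a)/2$, and their levels are uniform and independent of their heights. By Lemma \ref{lem:cut}, the case $\hgt(B_J)=a+h_J$ is therefore negligible.

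The event $\{\hgt(\bB_a)\le m\}$ says that $\bB_a$ has no bush with $r+|b|>m$. Conditionally on it, $\bB_a$ is thus distributed as $\bW_m^{\le a}$. By \eqref{eq:tail}, with $h=m-a$,
\[
\ee^{-\alpha a}\,\P(\hgt(\bB_a)\le m)=\exp\Big(-\int_h^m\psi'(\bar c(u))\,du\Big)=:q(h,m).
\]
Let $G\ge0$ be measurable. Apply Lemma \ref{lem:cut} to $F(B,h)=G(a+h,B)\ind_{\{\hgt(B)\le a+h\}}$, where $a$ is the length of $B$. This gives the key formula
\begin{equation}\label{eq:key}
\N\Big[\int_0^{\hm}G(\hm,B_*^{\le a})\,da\Big]=\iint_{0<h<m}\E\big[G(m,\bW_m^{\le m-h})\big]\;q(h,m)\,\Gamma(dh)\,dm .
\end{equation}

\subsubsection*{The law of the highest branch}
First let $G(m,B)$ depend only on $m$ and on the length of $B$. Then \eqref{eq:key} says that
\begin{equation}\label{eq:weights}
dh\,\Gamma(dm)=q(h,m)\,\Gamma(dh)\,dm\qquad\text{on }\{0<h<m\}.
\end{equation}
Hence, for general $G$, the right-hand side of \eqref{eq:key} equals $\int\Gamma(dm)\int_0^m\E[G(m,\bW_m^{\le a})]\,da$. Now take
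\[
G(m,B)=\varepsilon^{-1}\,\ind_{\{0<m-\varepsilon<a\}}\,\Phi(m,B^{\le m-\varepsilon}),
\]
with $\varepsilon>0$ and $\Phi\geq 0$ measurable. We get
\[
\N\big[\Phi(\hm,B_*^{\le\hm-\varepsilon});\ \hm>\varepsilon\big]=\int_{(\varepsilon,\infty)}\E\big[\Phi(m,\bW_m^{\le m-\varepsilon})\big]\,\Gamma(dm).
\]
Neither $B_*$ nor $\bW_m$ has a bush at its top level, so each is determined by these truncations. By the monotone class theorem, given $\hm=m$, the branch $B_*$ is distributed as $\bW_m$.

\subsubsection*{Proof of (i)}
Put $K(m)=\exp\int_1^m\psi'(\bar c(u))\,du$, so that $q(h,m)=K(h)/K(m)$. By \eqref{eq:weights}, the measure $\gamma(dm)=K(m)\Gamma(dm)$ satisfies $dh\,\gamma(dm)=\gamma(dh)\,dm$ on $\{h<m\}$. It is therefore $k$ times Lebesgue measure, for some $k>0$. Thus $\bar c\,'=-k/K$, whence $\bar c\,''=-\psi'(\bar c)\,\bar c\,'$, and $\bar c\,'+\psi(\bar c)$ is constant. The constant is $0$ because $\bar c(\infty)=0$. Since $\bar c(0+)=\infty$, the function $\bar c$ solves \eqref{eq:c}, that is, $\bar c=c$.

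\subsubsection*{Proof of (ii) and (iii)}
It remains to read off the law of $\bW_m$. A node of size $\ell$ at level $r$ is kept when none of its subtrees is higher than $m-r$. This has probability $\ee^{-\ell c(m-r)}$, which gives (ii). Given the nodes that are kept, their right and left subtrees are independent Poisson measures, with $\N$ replaced by $\N[\,\cdot\,;\hm\le m-r]$. The same replacement occurs in the two $\beta$-terms of $\Pi$, which are independent of each other and of the nodes. This is the definition of $\hat\P^*_{\rho_{\tm}}\otimes\hat\P^*_{\eta_{\tm}}$, which gives (iii). \qed

\section{Proof of Theorem \ref{th:two}}\label{sec:two}

\subsection{The marked tree}

We recall the Laplace transform of $(Y^0,Y)$, see \cite[Lemmas 3.1 and 5.1]{AD09} and \cite[Section 4.1.4]{AD}. If $f,g\ge0$ are continuous with compact support, then
\[
\rN\big[1-\ee^{-\int(f(r)Y_r+g(r)Y^0_r)\,dr}\big]=w(0),
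\]
where $(w,w^*)$ is the unique non-negative solution, vanishing at large times, of
\begin{equation}\label{eq:ode}
-(w^*)'=f-\psi(w^*),\qquad -w'=f+g+\phi(w^*)-\Pe(w).
\end{equation}
(The case of point masses given there extends to densities by Riemann sums.)

We put mutations on the tree as in \cite{ADV}. Given $\rho$, each node of size $\ell$ is marked independently with probability $(d\nu/d\pi)(\ell)$. Further marks fall on the tree according to an independent Poisson measure, at rate $\aimm$ per unit length. An individual is of Eve type if its lineage has no mark. Define two measures on $\R_+$ by
\[
M=\int_0^\sigma\delta_{H_t}\,dt,\qquad M^0=\int_0^\sigma\ind_{\{t\text{ is of Eve type}\}}\,\delta_{H_t}\,dt .
\]
Given $\rho$, a lineage and the subtrees grafted on it are marked independently, by the same rule. Reading a subtree backwards changes neither the tree, nor its mass measure, nor the sizes of its nodes.

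The next lemma is a Ray--Knight theorem in the spirit of \cite{DLG,ADV}. We derive it from Lemma \ref{lem:B} by a standard device from the theory of snakes.

\begin{lem}\label{lem:RK}
The pair $(M^0,M)$ under $\N$ is distributed as $(Y^0_r\,dr,Y_r\,dr)$ under $\rN$.
\end{lem}

\begin{proof}
Place the root at level $s\ge0$, and set
\[
A_t=\int_0^t\big[f(s+H_u)+g(s+H_u)\ind_{\{u\text{ is of Eve type}\}}\big]\,du,\qquad w(s)=\N[1-\ee^{-A_\sigma}].
\]
Define $w^*(s)$ in the same way with $g=0$. By Lemma \ref{lem:B}, $w^*(s)\le w(s)\le\int_s^\infty(f+g)$. Neither distribution in the statement charges $(0,0)$, so it is enough to prove \eqref{eq:ode}.

Write $1-\ee^{-A_\sigma}=\int_0^\sigma\ee^{-(A_\sigma-A_t)}\,dA_t$ and apply Lemma \ref{lem:B}. The quantity $A_\sigma-A_t$ is a sum over the right subtrees of $t$. Those grafted at level $r$ have Laplace exponent $w(r)$ if $r$ is strictly below the lowest mark of the branch, and $w^*(r)$ otherwise. Marks occur on the branch at rate $\phi'(0)=\aimm+\int\ell\,\nu(d\ell)$. We have
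\begin{align*}
\psi(\lambda)/\lambda&=\alpha+\beta\lambda+\int\ell\pi(d\ell)\int_0^1(1-\ee^{-v\ell\lambda})\,dv,\\
\Pe(\lambda)/\lambda&=\alpha+\phi'(0)+\beta\lambda+\int\ell\pe(d\ell)\int_0^1(1-\ee^{-v\ell\lambda})\,dv,\\
\phi(\lambda)/\lambda&=\aimm+\int\ell\nu(d\ell)\int_0^1\ee^{-v\ell\lambda}\,dv,
\end{align*}
the ratios being extended by continuity at $0$. When $g=0$ the marks play no role, and the exponential formula for Poisson measures gives
\[
w^*(s)=\int_s^\infty f(r)\,\exp\Big(-\int_s^r\frac{\psi(w^*)}{w^*}\Big)\,dr .
\]
In general, an unmarked stretch $[s,r]$ of the branch has weight $\exp(-\int_s^r\Pe(w)/w)$. It can end in two ways. Either it ends at the individual $t$, with weight $(f+g)(r)\,dr$. Or it ends at a mark, with weight $(\phi(w^*)/w^*)(r)\,dr$, and then the part above the mark, integrated over its length, has weight $w^*(r)$. Hence
\[
w(s)=\int_s^\infty\big[f+g+\phi(w^*)\big](r)\,\exp\Big(-\int_s^r\frac{\Pe(w)}{w}\Big)\,dr .
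\]
Differentiating these two formulas in $s$ gives \eqref{eq:ode}.
\end{proof}

The suprema of the supports of $M$ and of $Y_r\,dr$ are $\hm$ and $\tau_Y$. So Lemma \ref{lem:RK} holds jointly with these variables, and $\tau_Y$ has density $|c'|$ by Theorem \ref{th:W}(i).

\subsection{Proof of Theorem \ref{th:two}}

Condition on $\hm=m$, and mark the tree described by Theorem \ref{th:W}. By (ii), the nodes of the highest branch, with their marks, form the Poisson measure \eqref{eq:nodes}. Thus $\rho_{\tm}+\eta_{\tm}=\kappa$, and the lowest mark of this branch is at level $T_0$. By (iii), the left and right subtrees together form a Poisson measure with intensity $\kappa(dt)\,\N[\,\cdot\,;\hm\le m-t]$.

Each subtree contributes its own pair $(M^0,M)$, shifted to the level where it is grafted, except that it contributes nothing to $M^0$ if this level is at least $T_0$. Applying Lemma \ref{lem:RK} to the subtrees, we see that $(M^0,M)$ is distributed as $({Y'}^0_r\,dr,Y'_r\,dr)$ under $\Q_m$. Applying it to the whole tree, we get the theorem for these pairs of measures.

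To pass to finite-dimensional marginals, note that $\E[\kappa(dr)]\le\psi''(c(m))\,dr$. Hence
\[
\Q_m\big[|Y'_{t+\delta}-Y'_t|\big]\le\psi''(c(m))\int_0^m\rN\big[|Y_{t+\delta-r}-Y_{t-r}|\big]\,dr .
\]
Since $Y$ is right-continuous and $\rN[Y_u]=\ee^{-\alpha u}$ for $u>0$, this tends to $0$ as $\delta\downarrow0$, by Scheff\'e's lemma and dominated convergence. The same argument applies to ${Y'}^0$. So both $({Y'}^0_t,Y'_t)$ and $(Y^0_t,Y_t)$ are the limits in probability of their averages over $[t,t+\delta]$, and the theorem follows. \qed

\subsection{Proof of Corollary \ref{cor}}

Work under $\Q_m$. If $T_0<m$, only finitely many of the times $t_j+\tau_{Y^j}$ with $t_j<T_0$ exceed $(T_0+m)/2$, and none equals $m$. So ${Y'}^0$ dies strictly before $m$.

Suppose instead that $T_0=\infty$. The measure $\kappa$ charges every interval $(m-\varepsilon,m)$. Moreover $\rN[Y^0\neq0,\ \tau_Y\le h]=\infty$ for all $h>0$, because $\rN[Y^0\ne0]=\infty$ and $c(h)<\infty$. So ${Y'}^0$ survives until $m$. Therefore
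\begin{align*}
\rN[\tau_{Y^0}=m\,|\,\tau_Y=m]&=\Q_m(T_0=\infty)\\
&=\exp\Big(-\aimm m-\int_0^mdt\int\ee^{-\ell c(m-t)}\,\ell\,\nu(d\ell)\Big)\\
&=\exp\Big(-\int_0^m\phi'(c(t))\,dt\Big).
\end{align*}
Finally, under $\rP_x$ the pair $(Y^0,Y)$ is the sum of the atoms of a Poisson measure with intensity $x\rN$. Since $\tau_Y$ has a density under $\rN$, exactly one atom dies last. Given its extinction time $m$, this atom has law $\rN[\,\cdot\,|\,\tau_Y=m]$, and all the others are extinct by some time strictly before $m$. The same formula therefore holds under $\rP_x$. \qed

\end{document}
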